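\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}

\title{Necessary and sufficient conditions for Sobolev embeddings\\ with arbitrary radial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W=D^{1,p}(\R^N)\cap L^p(V(|x|)dx)$. Badiale, Guida and Rolando gave sufficient conditions for the radial subspace $W_r$ to embed compactly into a sum $L^{q_1}_K+L^{q_2}_K$ of weighted Lebesgue spaces. We give explicit conditions on $V$ and $K$ that are necessary and sufficient for boundedness and for compactness. They hold for all exponents, with no growth or regularity assumption on the potentials, for $W_r$ and also for the full space $W$. They follow from one integral criterion, valid for an arbitrary Young function. We also find the splitting condition that is equivalent to the radial embedding, and the exact range of exponents under power bounds on the relative growth of $V$ and $K$.
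\end{abstract}

\section{The problem and previous results}

Let $1<p<N$, $p'=p/(p-1)$ and $p^*=Np/(N-p)$. Throughout, $V:(0,\infty)\to[0,\infty]$ is measurable and integrable on some interval, and $K\ge0$ is locally integrable on $(0,\infty)$. Put $d\mu=K(|x|)dx$, $L^q_K=L^q(\R^N,\mu)$ and
\[
W=\{u\in D^{1,p}(\R^N):\|u\|<\infty\},\qquad
\|u\|^p=\int_{\R^N}\big(|\nabla u|^p+V(|x|)|u|^p\big)dx .
\]
This space and its radial subspace $W_r$ are reflexive. We ask when they embed boundedly, or compactly, into $L_K^{q_1}+L_K^{q_2}$. We use the word embedding for the natural map even if $K$ vanishes somewhere.

\paragraph{The results of Badiale, Guida and Rolando.} Define
\[
\cS_0(q,R)=\sup_{u\in W_r,\ \|u\|=1}\int_{B_R}|u|^qd\mu,\qquad
\cR_0(q,R)=\sup_{\substack{u\in W_r,\ v\in W\\ \|u\|=\|v\|=1}}\int_{B_R}|u|^{q-1}|v|\,d\mu ,
\]
and define $\cS_\infty,\cR_\infty$ likewise on $\R^N\setminus B_R$. Assume $q_1,q_2>1$ and $0<K\in L^s_{\rm loc}(0,\infty)$ with $s>1$. The main theorem of \cite{BGR} (Theorem 2.1 there; see also \cite{BGR2}) says that $W_r\to L_K^{q_1}+L_K^{q_2}$ is bounded if $\cS_0(q_1,R_1)$ and $\cS_\infty(q_2,R_2)$ are finite for some $R_1,R_2$, and is compact if
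\begin{equation}\label{S}
\lim_{R\to0}\cS_0(q_1,R)=\lim_{R\to\infty}\cS_\infty(q_2,R)=0 .
\end{equation}
The converses are proved when $\mu(B_1)<\infty$ and $q_1\le q_2$. These conditions are themselves embedding inequalities. Theorems 2.2, 2.3, 2.5 and 2.7 of \cite{BGR} verify \eqref{S}, with $\cR$ in place of $\cS$, for certain exponents when $K\le Cr^\alpha V^\beta$ with $0\le\beta\le1$. They extend results for power bounds in \cite{SWW,ST,BPR}. The later paper \cite{BGR3} adds a weight on the gradient and again gives sufficient conditions.

\paragraph{Other known criteria.} For radial functions and a \emph{single} Lebesgue space, the problem is a one-dimensional three-weight inequality. Such inequalities were characterized by Oinarov \cite{Oi}, building on work of Otelbaev, and by Prokhorov and Stepanov \cite{PS}. Without symmetry, there is the ball criterion of D.~R.~Adams for $D^{1,p}\to L^q(\mu)$ with $q>p$ \cite[\S7.2]{AH}, and there are Maz'ya's criteria in terms of capacities of arbitrary sets \cite{Ma}. Cianchi and Maz'ya \cite{CM} characterize Orlicz embeddings on irregular domains through the isocapacitary function. Mihula \cite{Mi} treats rearrangement-invariant targets for radial functions, with no weight or a power weight.

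\paragraph{What is new.} We characterize the embeddings of both $W_r$ and $W$ into sums of Lebesgue spaces, and into Orlicz spaces, using only integrals of $V$ and $K$ over intervals. No capacity or supremum over functions appears, and the Young function need not be comparable with $s^p$ in any way. To our knowledge no such criterion was known for either space. The case of $W_r$ with $q_1=q_2$ is a form of the results of \cite{Oi,PS}, and we do not claim it as new.

\section{Results}

Define the Otelbaev-type length
\[
\ell(r)=\max\Big\{h\in[0,r/2]:\ h^{p-1}\int_{r-h}^{r+h}V(t)\,dt\le1\Big\},\qquad \Omega=\{r>0:\ell(r)>0\}.
\]
The maximum exists by monotone convergence. The set $\Omega$ consists of the points near which $V$ is integrable. The function $\ell$ is $1$-Lipschitz: if $|t-r|<\ell(r)$, then $h=\ell(r)-|t-r|$ is admissible at $t$.

Let $X$ be $W_r$ or $W$. For $r\in\Omega$ and $s>0$ define $\omega$, $h_s$ and a set $D\subset\Omega\times(0,\infty)$ by
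\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
X&\omega(r)&h_s(r)&D\\ \hline
W_r&\big(r^{N-1}\ell(r)^{1-p}\big)^{-1/p}&\ell(r)&\{(r,s):s\le\omega(r)\}\\
W&\ell(r)^{-(N-p)/p}&\min\{\ell(r),\,s^{-p/(N-p)}\}&\Omega\times(0,\infty)
\end{array}
\]
In both cases $h_s(r)=\ell(r)$ when $s\le\omega(r)$. Put
\[
\rho_s(r)=h_s(r)^{p-1}\int_{|t-r|<h_s(r)/2}K(t)\,dt,\qquad d\nu_s=h_s(r)^{-p}r^{N-1}dr\quad\text{on }\Omega,
\]
and let $\rho$, $\nu$ be the same objects with $\ell$ in place of $h_s$. For orientation, power potentials have $\ell^{-p}\approx V+r^{-p}$ and $\rho\approx K/(V+r^{-p})$.

A \emph{Young function} is a convex $\Phi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. The Orlicz space $L^\Phi_K$ has the norm $\|u\|_\Phi=\inf\{\lambda>0:\int\Phi(|u|/\lambda)d\mu\le1\}$.

\begin{thm}\label{T1}
Let $X\in\{W_r,W\}$, let $\Phi$ be any Young function, and set
\[
H(\tau)=\iint_D\big(\rho_s(r)\,\Phi(\tau s)-s^p\big)_+\,d\nu_s(r)\,\frac{ds}s .
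\]
\begin{enumerate}
\item[(a)] $X\to L^\Phi_K$ is bounded if and only if $H(\tau)<\infty$ for some $\tau>0$. Its norm is comparable to $\inf\{1/\tau:H(\tau)\le1\}$, with constants depending only on $N$ and $p$.
\item[(b)] $X\to L^\Phi_K$ is compact if and only if $H(\tau)<\infty$ for every $\tau>0$.
\end{enumerate}
\end{thm}

For sums of Lebesgue spaces the criterion simplifies. From now on $1\le a\le b<\infty$ denote the smaller and the larger of $q_1,q_2$. Put
\[
\phi(s)=\min\{s^a,s^b\},\qquad T=\{(r,s)\in D:s\ge\omega(r)\},\qquad A(r,s)=\rho_s(r)\frac{\phi(s)}{s^p}\quad\text{on }T .
\]
The function $A$ is continuous. As usual, $A\in C_0(T)$ means that $\{A\ge\varepsilon\}$ is compact for each $\varepsilon>0$. For $X=W_r$, the set $T$ is the graph of $\omega$, so
\[
A=\rho\,\min\{\omega^{a-p},\omega^{b-p}\}
\]
is a function of $r$ alone. If also $V\in L^1_{\rm loc}(0,\infty)$, then $A\in C_0(T)$ says that $A\to0$ as $r\to0$ and as $r\to\infty$.

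\begin{thm}\label{T2}
Let $X\in\{W_r,W\}$ and consider the embedding $X\to L^a_K+L^b_K$.
\begin{enumerate}
\item[(I)] If $p\le a$, it is bounded if and only if $A$ is bounded, and compact if and only if $A\in C_0(T)$.
\item[(II)] If $b<p$, boundedness and compactness are both equivalent to
\[
\int_\Omega\min\big\{\rho^{p/(p-a)},\rho^{p/(p-b)}\big\}\,d\nu<\infty .
\]
\item[(III)] If $a<p\le b$, it is bounded if and only if $A$ is bounded and
\begin{equation}\label{III}
\int_{\{\omega>1,\ \rho>\lambda\}}\rho^{p/(p-a)}\,d\nu<\infty
\end{equation}
for some $\lambda>0$. It is compact if and only if $A\in C_0(T)$ and \eqref{III} holds for every $\lambda>0$.
\end{enumerate}
\end{thm}

Condition \eqref{S} splits $\R^N$ into a ball and its complement. The next theorem gives the splitting that is necessary as well as sufficient, with no assumption on $\mu(B_1)$.

\begin{thm}\label{T3}
$W_r\to L^a_K+L^b_K$ is bounded (compact) if and only if there is a partition of $\R^N$ into radial measurable sets $E_1,E_2,E_3$, with $E_2=\emptyset$ unless $a<p<b$, such that the restriction maps from $W_r$ to
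\[
L^a(E_1,\mu),\qquad L^p(E_2,\mu),\qquad L^b(E_3,\mu)
\]
are bounded (compact).

The middle piece cannot be omitted. Whenever $a<p<b$, there are positive continuous $V,K$ for which the embedding is compact, but no measurable $E\subset\R^N$ makes both $W_r\to L^a(E,\mu)$ and $W_r\to L^b(\R^N\setminus E,\mu)$ bounded.
\end{thm}

Finally we settle the classes of potentials studied in \cite{BGR}. For each end $z\in\{0,\infty\}$ fix $\alpha_z\in\R$, $\beta_z\in[0,1]$ and $\gamma_z$, where $\gamma_\infty\le p\le\gamma_0$. Let $\mathcal C$ be the class of pairs $(V,K)$ such that, for some $C$ and almost everywhere near each $z$,
\[
V<\infty,\qquad K\le Cr^{\alpha_z}V^{\beta_z},\qquad\text{and, if }\gamma_z\ne p,\quad V\ge r^{-\gamma_z}/C .
\]
Set
\[
e_z(q)=\alpha_z+(1-\beta_z)\gamma_z+\Big(1-\frac qp\Big)\cdot
\begin{cases}N-\gamma_z,&q\le p,\\ N-1-\gamma_z/p',&q\ge p,\end{cases}
\]
\[
Q_0=\{q\ge\max\{1,p\beta_0\}:e_0(q)>0\},\qquad
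Q_\infty=\{q\ge\max\{1,p\beta_\infty\}:e_\infty(q)<0\}.
\]

\begin{thm}\label{T4}
\begin{enumerate}
\item[(a)] $\cR_z(q,R)=\cS_z(q,R)$ for all $V$, $K$, $q\ge1$ and $R>0$.
\item[(b)] If $(V,K)\in\mathcal C$ and $q\in Q_z$, then $\cS_z(q,R)=O(R^{e_z(q)})$ as $R\to z$.
\item[(c)] $W_r\to L^a_K+L^b_K$ is compact for every $(V,K)\in\mathcal C$ if and only if $[a,b]$ meets both $Q_0$ and $Q_\infty$.
\end{enumerate}
\end{thm}

The two affine expressions in $e_z$ vanish at the exponents called $q_*$ and $q_{**}$ in \cite{BGR}, and the ranges obtained there are $Q_z\setminus\{\max\{1,p\beta_z\}\}$. Thus Theorem~\ref{T4} adds the endpoint and shows that no further extension is possible in these classes. Theorem~\ref{T2} reaches potentials outside them; see Section~\ref{ex}.

\paragraph{Sources of the methods.} The length $\ell$ is modelled on the Otelbaev--Oinarov construction \cite{Oi}. Lemma~\ref{L1} is an inequality of Fefferman--Phong type \cite{Fe}, proved with a maximal function as in \cite{Ha}. The truncation in Section~\ref{suff} is Maz'ya's \cite{Ma}. The form of $H$ and the grouping argument in Section~\ref{nec} were suggested by the theory of multipliers between Orlicz spaces \cite{DR,LT}.

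\paragraph{Notation.} In Sections~\ref{scale} and~\ref{pf1}, the constants in $\lesssim$ and $\approx$ depend only on $N$ and $p$. Later they may also depend on the other fixed parameters. We write $\Sp$ for the unit sphere, and represent $u\in W$ so that $t\mapsto u(t\theta)$ is locally absolutely continuous on $(0,\infty)$ for a.e.\ $\theta\in\Sp$. The sets
\[
Z_n=\{r\in[1/n,n]:\ell(r)\ge1/n\}
\]
are compact, and every compact subset of $\Omega$ lies in one of them.

\section{The length scale}\label{scale}

\begin{lem}\label{L1}
Every $u\in W$ vanishes a.e.\ on $\{|x|\notin\Omega\}$, and
$\displaystyle\int_{|x|\in\Omega}\frac{|u|^p}{\ell(|x|)^{p}}\,dx\lesssim\|u\|^p$.
\end{lem}

\begin{proof}
For $f(t)=u(t\theta)$ put $\mathcal E=\big(|f'|^p+(V+t^{-p})|f|^p\big)t^{N-1}$. By the classical Hardy inequality, $\int_\Sp\int_0^\infty\mathcal E\,dt\,d\theta\lesssim\|u\|^p$. Fix $\theta$ with $\int\mathcal E<\infty$. If $f(r)\ne0$, then $V$ is integrable near $r$ by continuity of $f$. So $f=0$ off $\Omega$. It remains to show that $\int_\Omega|f|^pd\nu\lesssim\int\mathcal E$.

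For $r\in\Omega$ let $J=J(r)=(r-\ell(r),r+\ell(r))$. We claim that
\[
\ell(r)^{1-p}\min_{\overline J}|f|^p\lesssim\int_J(V+t^{-p})|f|^pdt .
\]
If $\overline J\not\subset\Omega$, the minimum is $0$. If $\ell(r)=r/2$, then $\int_Jt^{-p}dt\approx\ell(r)^{1-p}$. In the remaining case $V$ is integrable near $\overline J$, and maximality of $\ell(r)$ gives $\int_JV=\ell(r)^{1-p}$. This proves the claim. Since $|f(r)|\le\min_{\overline J}|f|+\int_J|f'|$, H\"older's inequality gives
\begin{equation}\label{loc}
|f(r)|^p\,\ell(r)^{1-p}r^{N-1}\lesssim\int_{J(r)}\mathcal E\,dt .
\end{equation}

Let $L_1\subset\Omega$ be compact. While $L_j\neq\emptyset$, let $r_j$ minimize $\ell$ on $L_j$, and define the compact set
\[
L_{j+1}=\{r\in L_j:|r-r_j|\ge\ell(r)+\ell(r_j)\}.
\]
The intervals $J(r_j)$ are disjoint and their lengths are bounded below, so the process stops. If $r\in L_j\setminus L_{j+1}$, then
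\[
\ell(r)\ge\max\{\ell(r_j),|r-r_j|/2\}\qquad\text{and}\qquad 1/3<r/r_j<3 .
\]
Let $g=|f'|t^{(N-1)/p}$, and let $M$ be the uncentred Hardy--Littlewood maximal operator. For such $r$ we get $|f(r)-f(r_j)|\,r^{(N-1)/p}\lesssim\ell(r)Mg(r)$. Hence
\[
\int_{L_1}|f|^pd\nu\lesssim\int(Mg)^pdr+\sum_j|f(r_j)|^pr_j^{N-1}\int_\R\frac{dr}{\max\{\ell(r_j),|r-r_j|/2\}^{p}} .
\]
The last integral is $\approx\ell(r_j)^{1-p}$. By the maximal theorem, \eqref{loc} and disjointness, the right side is $\lesssim\int\mathcal E$. Now take $L_1=Z_n$ and let $n\to\infty$.
\end{proof}

Let $h$ be $\ell$ or one of the functions $h_s$. It is $1$-Lipschitz, and $0<h(r)\le r/2$ on $\Omega$. Put
\[
I_h(r)=\big(r-\tfrac12h(r),\,r+\tfrac12h(r)\big)\subset\Omega .
\]
The Lipschitz property gives
\begin{equation}\label{geo}
\begin{aligned}
t\in I_h(r)&\ \Longrightarrow\ \tfrac12h(r)\le h(t)\le\tfrac32h(r),\quad t\approx r,\quad |r-t|<h(t);\\
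|r-t|<h(t)/3&\ \Longrightarrow\ t\in I_h(r).
\end{aligned}
\end{equation}
For locally absolutely continuous $f$, the one-dimensional Sobolev inequality therefore reads
\begin{equation}\label{sob}
\sup_{I_h(r)}|f|^p\lesssim h(r)^{p-1}\int_{I_h(r)}\big(|f'|^p+h^{-p}|f|^p\big)dt .
\end{equation}

\begin{lem}\label{L2}
Let $g\ge0$ be measurable and $f$ locally absolutely continuous. Then
\begin{align}
\int_\Omega g(t)\,t^{N-1}dt&\approx\int_\Omega\Big(\int_{I_h(r)}g\Big)\frac{r^{N-1}}{h(r)}\,dr,\label{ton}\\
\int_\Omega\sup_{I_h(r)}|f|^p\,\frac{r^{N-1}}{h(r)^{p}}\,dr&\lesssim\int_\Omega\big(|f'|^p+h^{-p}|f|^p\big)t^{N-1}dt,\label{max}\\
\int_\Omega g(r)\,\frac{dr}{h(r)}&\le2\sup_P\sum_{r\in P}g(r),\label{samp}
\end{align}
where $P$ runs over the finite subsets of $\Omega$ for which the intervals $I_h(r)$, $r\in P$, are disjoint.
\end{lem}

\begin{proof}
By \eqref{geo}, the set $\{r:t\in I_h(r)\}$ has measure $\approx h(t)$, and on it $r\approx t$ and $h(r)\approx h(t)$. Tonelli's theorem gives \eqref{ton}. Then \eqref{max} follows from \eqref{sob} and \eqref{ton}.

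For \eqref{samp}, let $\xi$ be a primitive of $1/h$ on each component of $\Omega$. By \eqref{geo}, $|\xi(t)-\xi(r)|<1$ for $t\in I_h(r)$. So for each $y$, the intervals $I_h(r)$ with $\xi(r)\in y+2\mathbb Z$ are disjoint. A change of variable gives
\[
\int_\Omega g\,\frac{dr}h=\int_0^2\sum_{r:\ \xi(r)\in y+2\mathbb Z}g(r)\,dy ,
\]
and \eqref{samp} follows.
\end{proof}

For $u\in W_r$, viewed as a function of the radius, put $u^\sharp(r)=\sup_{I_\ell(r)}|u|$. Lemma~\ref{L1}, \eqref{sob} and \eqref{max} give, with the function $\omega$ of $W_r$ and some $C_0=C_0(N,p)\ge1$,
\begin{equation}\label{sharp}
u^\sharp\le C_0\,\omega\,\|u\|,\qquad\int_\Omega(u^\sharp)^pd\nu\lesssim\|u\|^p .
\end{equation}

\section{Proof of Theorem~\ref{T1}}\label{pf1}

For a Borel set $Y\subset D$, let $H_Y$ be the integral defining $H$, restricted to $Y$. Convexity gives $\Phi(\varepsilon s)\le\varepsilon\Phi(s)$ for $0<\varepsilon\le1$, and hence
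\begin{equation}\label{conv}
H_Y(\varepsilon\tau)\le\varepsilon H_Y(\tau).
\end{equation}
In particular, if $H$ is finite somewhere, then $H(\tau)\le1$ for small $\tau$.

\subsection{Sufficiency}\label{suff}

Let $u\in X$ with $\|u\|\le1/C_0$. For $s>0$ and $\theta\in\Sp$ put
\[
F_{s,\theta}=\Big\{r\in\Omega:\sup_{t\in I_{h_s}(r)}|u(t\theta)|>s\Big\}.
\]
If $r\in F_{s,\theta}$, then $(r,s)\in D$. This is trivial for $W$, and follows from \eqref{sharp} for $W_r$. Applying \eqref{ton} to $g(t)=K(t)\mathbf 1_{\{|u(t\theta)|>s\}}$, we get
\begin{equation}\label{u1}
\mu\{|u|>s\}\lesssim\int_\Sp\int_{F_{s,\theta}}\rho_s\,d\nu_s\,d\theta .
\end{equation}

Next apply \eqref{max} on each ray to $\min\{(|u|-s/2)_+,s/2\}$. The supremum of this function over $I_{h_s}(r)$ is $s/2$ when $r\in F_{s,\theta}$. Since $s^ph_s^{-p}\le s^p\ell^{-p}+s^{p^*}$, we obtain
\[
s^p\int_\Sp\nu_s(F_{s,\theta})\,d\theta\lesssim\int_{\{s/2<|u|<s\}}|\nabla u|^pdx+\int_{\{|u|>s/2\}}\big(s^p\ell(|x|)^{-p}+s^{p^*}\big)dx .
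\]
Integrate against $ds/s$. By Lemma~\ref{L1} and the Sobolev inequality,
\begin{equation}\label{u2}
\int_0^\infty\!\!\int_\Sp s^p\,\nu_s(F_{s,\theta})\,d\theta\,\frac{ds}s\lesssim\|u\|^p+\|u\|^{p^*}\lesssim1 .
\end{equation}
Now $\Phi(\tau y/2)\log2\le\int_0^y\Phi(\tau s)\,ds/s$, so $\int\Phi(\tau|u|/2)d\mu\lesssim\int_0^\infty\Phi(\tau s)\mu\{|u|>s\}\,ds/s$. Insert \eqref{u1}, write $\rho_s\Phi(\tau s)\le s^p+(\rho_s\Phi(\tau s)-s^p)_+$, and use \eqref{u2}. The result is
\begin{equation}\label{key}
\int\Phi(\tau|u|/2)\,d\mu\lesssim1+\int_\Sp\iint_D\mathbf 1_{F_{s,\theta}}(r)\big(\rho_s\Phi(\tau s)-s^p\big)_+d\nu_s\,\frac{ds}s\,d\theta .
\end{equation}
If $H(\tau)\le1$, the right side is $\lesssim1$, and convexity gives $\|u\|_\Phi\lesssim1/\tau$. This proves sufficiency and the upper bound in (a).

Suppose now that $H(\tau)<\infty$ for all $\tau$. Let $u_n\rightharpoonup0$ in $X$ with $\|u_n\|\le1/C_0$. By Rellich's theorem, $u_n\to0$ in $L^p_{\rm loc}$. For a compact interval $I\subset(0,\infty)$ we have
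\[
\sup_I|f|^p\le|I|^{-1}\int_I|f|^p+p\int_I|f|^{p-1}|f'| .
\]
With H\"older's inequality this gives $\int_\Sp\sup_{t\in I}|u_n(t\theta)|^pd\theta\to0$. So along a subsequence, $u_n(\cdot\,\theta)\to0$ locally uniformly for a.e.\ $\theta$. The indicator functions in \eqref{key} then tend to $0$ a.e., and the integral there tends to $0$ by dominated convergence. Thus $\limsup\|u_n\|_\Phi\lesssim1/\tau$ for every $\tau$, along this subsequence. Since $X$ is reflexive, the embedding is compact.

\subsection{Necessity}\label{nec}

\paragraph{Atoms.} Let $\eta(y)=\min\{1,(2-2|y|)_+\}$. Fix $(r,s)\in D$ and write $h=h_s(r)$. We attach to $(r,s)$ a number $k$ of \emph{atoms} $\psi$, each with a \emph{core} $U$ and a \emph{cost} $c$.

If $X=W_r$, then $k=1$ and
\[
\psi(t\theta)=s\,\eta\Big(\frac{t-r}h\Big),\qquad U=\{t\theta:|t-r|<h/2\},\qquad c=s^pr^{N-1}h^{1-p}.
\]
If $X=W$, take a maximal $(2h/r)$-separated subset of $\Sp$. It has $k\approx(r/h)^{N-1}$ points. For each of its points $\theta_0$ let
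\[
\psi(t\theta)=s\,\eta\Big(\frac{t-r}h\Big)\eta\Big(\frac{r|\theta-\theta_0|}{2h}\Big),\quad
U=\Big\{t\theta:|t-r|<\frac h2,\ |\theta-\theta_0|<\frac hr\Big\},\quad c=s^ph^{N-p}.
\]
In both cases the $k$ cores are disjoint and $\psi=s$ on $U$. Also $c\le1$, with equality when $(r,s)\in T$. Since $|\nabla\psi|\lesssim s/h$ and $\int_{r-h}^{r+h}V\le h^{1-p}$, we have
\begin{equation}\label{atom}
\|\psi\|^p\lesssim c,\qquad|\operatorname{supp}\psi|\lesssim c\,\frac{h^p}{s^p},\qquad\mu(U)\approx c\,\frac{\rho_s(r)}{s^p},\qquad kc\approx s^pr^{N-1}h^{1-p}.
\end{equation}

Call $u$ a \emph{$Y$-function} if $u=\max_i\psi_i$ for finitely many atoms attached to points of $Y$, with total cost at most $1$. Then $u\in X$ and $\|u\|^p\le\sum\|\psi_i\|^p\lesssim1$. Let $\Lambda(Y)$ be the supremum of $\|u\|_\Phi$ over all $Y$-functions.

\paragraph{Claim.} There is $\varepsilon_0=\varepsilon_0(N,p)>0$ such that
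\begin{equation}\label{claim}
\tau\Lambda(Y)\le1\quad\Longrightarrow\quad H_Y(\varepsilon_0\tau)\le1 .
\end{equation}

Fix $y\in[1,2)$ and let $s_j=2^jy$, $j\in\mathbb Z$. For finitely many $j$, choose finite sets $P_j$ with $P_j\times\{s_j\}\subset Y$ such that the intervals $I_{h_{s_j}}(r)$, $r\in P_j$, are disjoint. Consider all atoms $\psi_i$ attached to these points. Let $U_i$, $c_i$ and $s_{j(i)}$ be their cores, costs and heights. Atoms of equal height have disjoint cores.

Start with each atom as its own group, and merge two groups of cost at most $1/2$ as long as possible. This leaves at most $1+2\sum c_i$ groups, each of cost at most $1$. Let $u$ be the maximum of the atoms in one group. Since $\Phi(\tau s_{j-1})\le\frac12\Phi(\tau s_j)$ and $\|\tau u\|_\Phi\le1$,
\[
\sum_{i\in\text{group}}\mu(U_i)\Phi(\tau s_{j(i)})\le\int\sum_{j:\ s_j\le u(x)}\Phi(\tau s_j)\,d\mu(x)\le2\int\Phi(\tau u)\,d\mu\le2 .
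\]
Summing over the groups gives $\sum_i\mu(U_i)\Phi(\tau s_{j(i)})\le2+4\sum_ic_i$. Put $w_j(r)=r^{N-1}h_{s_j}(r)^{1-p}$. By \eqref{atom}, there is $C_1=C_1(N,p)\ge1$ with
\[
\sum_j\sum_{r\in P_j}w_j(r)\rho_{s_j}(r)\Phi(\tau s_j)\le C_1\Big(1+\sum_j\sum_{r\in P_j}w_j(r)s_j^p\Big).
\]
By convexity,
\[
\sum_j\sum_{r\in P_j}w_j(r)\big(\rho_{s_j}(r)\Phi(\tau s_j/C_1)-s_j^p\big)\le1 .
\]
The same holds with positive parts, because we may first delete from each $P_j$ the points giving negative terms. The sets $P_j$ were chosen independently, so \eqref{samp} yields
\[
\sum_{j\in\mathbb Z}\int_\Omega\mathbf 1_Y(r,s_j)\big(\rho_{s_j}\Phi(\tau s_j/C_1)-s_j^p\big)_+d\nu_{s_j}\le2 .
\]
Integrating against $dy/y$ over $[1,2)$ gives $H_Y(\tau/C_1)\le2$. By \eqref{conv}, the claim holds with $\varepsilon_0=1/(2C_1)$.

\paragraph{Conclusion.} The quantity $\Lambda(D)$ is at most a constant times the norm of the embedding. So \eqref{claim} with $Y=D$ completes the proof of (a).

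Suppose that the embedding is compact, and let $Y_n=D\setminus(Z_n\times[1/n,n])$. We show that
\begin{equation}\label{tail}
\Lambda(Y_n)\to0 .
\end{equation}
Let $u_n$ be any $Y_n$-functions, and fix $m$. Suppose that the support of an atom attached to $(r,s)$ contains a point of radius $t\in Z_m$. Then $2t/3\le r\le2t$ and $\ell(r)\ge\ell(t)/2$. Hence $r\in Z_{2m}$ and $h_s(r)\le m$. For $n\ge2m$, such an atom of $u_n$ must have $s<1/n$ or $s>n$. By \eqref{atom},
\[
\big|\{x:|x|\in Z_m,\ u_n(x)>1/n\}\big|\lesssim(m/n)^p .
\]
So $u_n\to0$ locally in measure on $\{|x|\in\Omega\}$, and $u_n=0$ a.e.\ elsewhere. The only possible limit point of $(u_n)$ in $L^\Phi_K$ is therefore $0$. As $(u_n)$ is bounded in $X$, compactness gives $\|u_n\|_\Phi\to0$. This proves \eqref{tail}.

Given $\tau$, \eqref{claim} and \eqref{tail} show that $H_{Y_n}(\tau)\le1$ for large $n$. The integrand of $H$ is bounded on the compact set $D\setminus Y_n$. Hence $H(\tau)<\infty$. \qed

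\section{Proof of Theorem~\ref{T2}}

We first record a standard fact. For $u\in W$ let
\[
\bar u(r)=\Big(\frac1{|\Sp|}\int_\Sp|u(r\theta)|^pd\theta\Big)^{1/p}.
\]
By Minkowski's inequality, $\bar u$ is locally absolutely continuous and $|\bar u'|^p$ is at most the spherical mean of $|\nabla u|^p$. By Jensen's inequality, $\bar u\in L^{p^*}(\R^N)$. Hence
\begin{equation}\label{mean}
\bar u\in W_r,\qquad\|\bar u\|\le\|u\| .
\end{equation}

Take $\Phi(s)=\int_0^s\min\{t^{a-1},t^{b-1}\}dt$. This is a Young function with $\phi/b\le\Phi\le\phi$, so
\begin{equation}\label{incl}
\|u\|_\Phi\le\|u\|_{L^q_K}\qquad(a\le q\le b).
\end{equation}
Conversely, if $\|u\|_\Phi\le1$, then $\int_{\{|u|>1\}}|u|^ad\mu+\int_{\{|u|\le1\}}|u|^bd\mu\le b$. Thus $L^\Phi_K=L^a_K+L^b_K$ with equivalent norms. Moreover
\[
b^{-1}\min\{\tau^a,\tau^b\}\,\phi(s)\le\Phi(\tau s)\le\max\{\tau^a,\tau^b\}\,\phi(s).
\]
So a sequence is bounded, or null, in $L^\Phi_K$ exactly when $\int\phi(|u_n|)d\mu$ is bounded, or tends to $0$. By Theorem~\ref{T1}, the embedding is bounded (compact) if and only if
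\[
G(\lambda)=\iint_D\big(\rho_s\phi(s)-\lambda s^p\big)_+d\nu_s\,\frac{ds}s
\]
is finite for some (every) $\lambda>0$.

For an atom attached to $(r,s)\in T$, \eqref{atom} gives $A(r,s)\approx\mu(U)\phi(s)\le\int\phi(\psi)\,d\mu$. So boundedness of the embedding forces $A$ to be bounded. By \eqref{tail}, compactness forces $A\in C_0(T)$.

Call $\lambda$ \emph{good} if $\{A>\lambda\}$ is relatively compact in $T$. If $A$ is bounded, all large $\lambda$ are good. If $A\in C_0(T)$, all $\lambda>0$ are good. We have
\[
G(\lambda)=\int_\Omega g_\lambda\,d\nu+\iint_T(A-\lambda)_+\,s^p\,d\nu_s\frac{ds}s,\qquad
g_\lambda(r)=\int_0^{\omega(r)}\big(\rho(r)\phi(s)-\lambda s^p\big)_+\frac{ds}s .
\]
Let $\lambda$ be good. Then the integral over $T$ is finite, and outside a compact subset of $\Omega$,
\begin{equation}\label{good}
\rho\,\phi(\omega)\le\lambda\,\omega^p .
\end{equation}
Since $\rho$ and $g_\lambda\le\rho\omega^a$ are locally bounded, compact subsets of $\Omega$ do not affect the convergence of any integral below. So it suffices to estimate $g_\lambda$ where \eqref{good} holds. We also have, for every $\lambda>0$ and everywhere on $\Omega$,
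\begin{equation}\label{up}
g_\lambda\le\int_0^\infty(\rho s^q-\lambda s^p)_+\frac{ds}s\lesssim\rho^{p/(p-q)}\qquad\text{if }q\in\{a,b\}\text{ and }q<p .
\end{equation}

\paragraph{Case (I).} Here $\phi(s)/s^p$ is nondecreasing, so \eqref{good} gives $g_\lambda=0$. Thus $G(\lambda)<\infty$ for every good $\lambda$, which proves (I).

\paragraph{Case (III).} If $\omega\le1$, then $\phi(s)/s^p$ is nondecreasing on $(0,\omega]$, and \eqref{good} again gives $g_\lambda=0$. If $\rho\le\lambda$, then $g_\lambda=0$ because $\phi(s)\le s^p$. With \eqref{up}, this shows that \eqref{III} implies $G(\lambda)<\infty$ for good $\lambda$.

Conversely, suppose that \eqref{good} holds, $\omega>1$ and $\rho>2^{p+1}\lambda$. Then $s_0=(\rho/(2\lambda))^{1/(p-a)}$ satisfies $2<s_0<\omega$. On $[s_0/2,s_0]$ we have $\rho\phi(s)=\rho s^a\ge2\lambda s^p$. Hence $g_\lambda\gtrsim s_0^p\approx\rho^{p/(p-a)}$. So for good $\lambda$, finiteness of $G(\lambda)$ implies \eqref{III} with $2^{p+1}\lambda$ in place of $\lambda$. Both conditions persist when $\lambda$ increases, and both assertions of (III) follow.

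\paragraph{Case (II).} Let $B=\min\{\rho^{p/(p-a)},\rho^{p/(p-b)}\}$ and $s_0=\min_{q\in\{a,b\}}(\rho/(2\lambda))^{1/(p-q)}$. For $s\le s_0$ we have $\rho\phi(s)\ge2\lambda s^p$. So \eqref{good} forces $\omega>s_0$, and then $g_\lambda\ge\lambda s_0^p/p\gtrsim B$. Thus boundedness implies $\int B\,d\nu<\infty$.

Conversely, let $\int B\,d\nu<\infty$. For $X=W_r$ the set $T$ is null, so \eqref{up} gives $G(\lambda)<\infty$ for every $\lambda$. Hence $W_r$ embeds compactly. Now let $u_n\rightharpoonup0$ in $W$. Then $(\bar u_n)$ is bounded in $W_r$ and tends to $0$ in $L^p_{\rm loc}$, so $\int\phi(\bar u_n)d\mu\to0$. The function $y\mapsto\phi(y^{1/p})$ is concave, and Jensen's inequality on spheres gives $\int\phi(|u_n|)d\mu\le\int\phi(\bar u_n)d\mu$. So $W$ embeds compactly too. \qed

\section{Proofs of Theorems~\ref{T3} and~\ref{T4}}

In this section $X=W_r$. Weakly null sequences in $W_r$ converge to $0$ locally uniformly on $(0,\infty)$, because $W^{1,p}(I)$ embeds compactly into $C(I)$ for compact intervals $I$.

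For measurable $F\subset\Omega$ put
\[
m_q(F)=\begin{cases}\sup_F\rho\,\omega^{q-p},&q\ge p,\\[2pt] \big(\int_F\rho^{p/(p-q)}d\nu\big)^{1-q/p},&q<p,\end{cases}
\]
\[
\widehat F=\Big\{t\in\Omega:\big|F\cap\big(t-\tfrac13\ell(t),t+\tfrac13\ell(t)\big)\big|\ge\tfrac15\ell(t)\Big\}.
\]
Then for $u\in W_r$,
\begin{equation}\label{rest}
\int_{|x|\in\widehat F}|u|^qd\mu\lesssim\int_F\rho\,(u^\sharp)^qd\nu\lesssim m_q(F)\|u\|^q .
\end{equation}
The first inequality follows as \eqref{ton} did, since $\{r\in F:t\in I_\ell(r)\}$ has measure at least $\ell(t)/5$ for $t\in\widehat F$. The second follows from \eqref{sharp}, with H\"older's inequality if $q<p$.

\subsection*{The equivalence in Theorem~\ref{T3}}

Sufficiency follows from \eqref{incl}. For necessity, suppose that the embedding is bounded. We partition $\Omega$ into sets $F_1,F_2,F_3$, to be used with the exponents $a,p,b$ respectively. In the three cases of Theorem~\ref{T2} take
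\[
\begin{array}{llll}
\text{(I)}&F_1=\{\omega>1\},&F_2=\emptyset,&F_3=\{\omega\le1\};\\
\text{(II)}&F_1=\{\rho>1\},&F_2=\emptyset,&F_3=\{\rho\le1\};\\
\text{(III)}&F_1=\{\omega>1,\ \rho>\lambda\},&F_2=\{\omega>1\}\setminus F_1,&F_3=\{\omega\le1\},
\end{array}
\]
with $\lambda$ as in \eqref{III}. By Theorem~\ref{T2}, $m_a(F_1)$, $m_p(F_2)$ and $m_b(F_3)$ are finite.

If the embedding is compact, we change $F_1$, and with it $F_2$, in case (III). Choose $n_j$ so large that the integral of $\rho^{p/(p-a)}d\nu$ over $\{\omega>1,\rho>1/j\}\setminus Z_{n_j}$ is at most $2^{-j}$. Let $F_1$ be the union of these sets. Then $m_a(F_1)<\infty$, and $\rho\le1/j$ on $F_2\setminus Z_{n_j}$.

For a compact embedding we now have, in all three cases, $m_q(F_i\setminus Z_n)\to0$ as $n\to\infty$, where $q$ is the exponent of $F_i$. If $u_j\rightharpoonup0$, then $u_j^\sharp\to0$ uniformly on each $Z_n$. Hence $\int_{F_i}\rho\,(u_j^\sharp)^qd\nu\to0$.

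By \eqref{rest}, the restriction maps to the sets $\{|x|\in\widehat F_i\}$ are therefore bounded (compact). The sets $\widehat F_i$ cover $\Omega$, because $\frac13\cdot\frac23>\frac15$. Make them disjoint, and add $\{|x|\notin\Omega\}$ to the first one. If $b=p$, merge the second into the third. This gives the required partition. \qed

\subsection*{Proof of Theorem~\ref{T4}}

(a) Clearly $\cS_z\le\cR_z$. Let $E$ be $B_R$ or its complement, and let $u\in W_r$ and $v\in W$ have norm $1$. The spherical mean of $|v|$ is at most $\bar v$. By H\"older's inequality and \eqref{mean},
\[
\int_E|u|^{q-1}|v|\,d\mu\le\int_E|u|^{q-1}\bar v\,d\mu\le\cS_z(q,R).
\]

(b) We drop the index $z$ from the parameters and consider $r\in\Omega$ near $z$. We have $\ell\lesssim r^{\gamma/p}$. For $\gamma=p$ this holds because $\ell\le r/2$, and otherwise because $1\ge\ell^{p-1}\int_{J(r)}V\gtrsim\ell^pr^{-\gamma}$. By H\"older's inequality,
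\[
\rho\lesssim r^\alpha\ell^{p-1}\ell^{1-\beta}\Big(\int_{J(r)}V\Big)^\beta\le r^\alpha\ell^{p(1-\beta)}.
\]
For $q\ge p\beta$ the powers of $\ell$ below are nonnegative, so
\begin{equation}\label{pow}
\begin{aligned}
\rho\,\omega^{q-p}&\lesssim r^{\alpha+(N-1)(1-q/p)}\,\ell^{\,p(1-\beta)+(q-p)/p'}\lesssim r^{e(q)}&&(q\ge p),\\
\rho^{\frac p{p-q}}\,\ell^{-p}r^{N-1}&\lesssim r^{N-1+\frac{\alpha p}{p-q}}\,\ell^{\frac{p(q-p\beta)}{p-q}}\lesssim r^{\frac{p\,e(q)}{p-q}-1}&&(q<p).
\end{aligned}
\end{equation}
Take $F=\Omega\cap(0,2R)$ if $z=0$, and $F=\Omega\cap(R/2,\infty)$ if $z=\infty$. Then $\widehat F$ contains $\Omega\cap(0,R)$ or $\Omega\cap[R,\infty)$ respectively. For $q\in Q_z$ and $R$ near $z$, \eqref{pow} gives $m_q(F)\lesssim R^{e(q)}$. Now apply \eqref{rest}.

(c) Suppose that $[a,b]$ meets $Q_0$ and $Q_\infty$. By (b) and \eqref{incl}, the restrictions to a small ball and to the exterior of a large ball have small norm as maps $W_r\to L^\Phi_K$. The restriction to the annulus between them is compact. So the embedding is compact.

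Conversely, suppose that $[a,b]\cap Q_z=\emptyset$. Between $1$ and $z$ take
\begin{equation}\label{pure}
V=r^{-\tilde\gamma},\qquad K=r^\alpha V^\beta,
\end{equation}
where $\tilde\gamma\ge\gamma$ if $z=0$, and $\tilde\gamma\le\gamma$ if $z=\infty$. On the other side of $1$ use the same formulas with the parameters of the other end. Then $(V,K)\in\mathcal C$. Near $z$ we have $\ell\approx r^{\tilde\gamma/p}$ and $\rho\approx r^\alpha\ell^{p(1-\beta)}$. So \eqref{pow} holds with $\approx$ for all $q\ge1$, with $e$ replaced by the function $\tilde e$ formed from $\tilde\gamma$.

We choose $\tilde\gamma$ so that $r^{\tilde e(q)}\ge1$ near $z$ for every $q\in[a,b]$.
\begin{itemize}
\item If $p\beta\le a$, take $\tilde\gamma=\gamma$.
\item If $b<p\beta$, then $\tilde e(q)=\alpha+N(1-q/p)-\tilde\gamma(\beta-q/p)$ on $[a,b]$. Take $|\tilde\gamma|$ large.
\item If $a<p\beta\le b$ and $z=\infty$, then $e$ is decreasing and $e(b)\ge0$. Take $\tilde\gamma=\gamma$.
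\item If $a<p\beta\le b$ and $z=0$, then $e\le0$ on $[p\beta,b]$. In particular $e(p\beta)=\alpha+N(1-\beta)\le0$. If $\gamma\ge N$, then $e$ is nondecreasing on $[a,p\beta]$, and we take $\tilde\gamma=\gamma$. If $\gamma<N$, take $\tilde\gamma=N$; then $\tilde e(q)\le\alpha+N(1-\beta)\le0$ for every $q$.
\end{itemize}
Now apply Theorem~\ref{T2}. In case (I), $A\gtrsim1$ near $z$. In case (II), $B\,d\nu\gtrsim dr/r$ near $z$. In case (III), near $z$ we have
\[
\rho\gtrsim1,\qquad\rho\,\omega^{b-p}\gtrsim1,\qquad\rho^{p/(p-a)}d\nu\gtrsim dr/r .
\]
If $A\in C_0(T)$, the second bound forces $\omega>1$ near $z$, and then \eqref{III} fails for small $\lambda$. So in no case is the embedding compact. \qed

\subsection*{The counterexample in Theorem~\ref{T3}}

Let $a<p<b$. Fix $\gamma$ with $N<\gamma<p'(N-1)$, and let $\delta>0$. Put
\[
V=r^{-\gamma},\quad K=r^{\delta-\gamma}\quad(r\le1),\qquad\qquad V=1,\quad K=e^{1-r}\quad(r\ge1).
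\]
This pair lies in the class with parameters $(\delta,1,\gamma)$ at $0$ and $(-1,1,0)$ at $\infty$. For that class $p\in Q_0\cap Q_\infty$, so the embedding is compact. Choose $\delta$ so small that $e_0(a)<0$ and $e_0(b)<0$. Near $0$ the pair has the form \eqref{pure}, so
\[
\int_0^1\rho^{p/(p-a)}d\nu=\infty,\qquad\rho\,\omega^{b-p}\to\infty\quad(r\to0).
\]

Suppose that a set $E$ as in the theorem exists. Let $K_1,K_2$ be the spherical means of $K\mathbf 1_E$ and $K\mathbf 1_{\R^N\setminus E}$, and split $\rho=\rho^{(1)}+\rho^{(2)}$ accordingly. Then $W_r$ embeds boundedly into $L^a_{K_1}$ and into $L^b_{K_2}$. By Theorem~\ref{T2}(I) with equal exponents, $\rho^{(2)}\omega^{b-p}$ is bounded. Hence $\rho^{(1)}\ge\rho/2$ near $0$, and $\int(\rho^{(1)})^{p/(p-a)}d\nu=\infty$. This contradicts Theorem~\ref{T2}(II) for $K_1$. \qed

\section{Two examples}\label{ex}

\begin{exa}[$K$ exponentially larger than $V$]
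Let $V=e^r$, $K=e^{\kappa r}$ and $p<a\le b$. Then $\ell\approx r$ near $0$ and $\ell\approx e^{-r/p}$ near $\infty$. For $W_r$ we find $A\approx r^{N(1-a/p^*)}$ near $0$, and
\[
A\approx r^{-(N-1)(b-p)/p}\exp\Big(\Big[\kappa-1-\frac{(b-p)(p-1)}{p^2}\Big]r\Big)\quad\text{near }\infty .
\]
For $W$, write $s=h^{-(N-p)/p}$ with $0<h\le\ell(r)$; then $A\approx e^{\kappa r}h^{N(1-a/p^*)}$. By Theorem~\ref{T2},
\begin{align*}
W_r\to L^a_K+L^b_K\text{ is compact}&\iff a<p^*\ \text{ and }\ \kappa\le1+\frac{(b-p)(p-1)}{p^2},\\
W\to L^a_K+L^b_K\text{ is compact}&\iff a<p^*\ \text{ and }\ \kappa<\frac Np\Big(1-\frac a{p^*}\Big).
\end{align*}
The explicit theorems of \cite{BGR} apply only when $\kappa\le1$.
\end{exa}

\begin{exa}[Compactness with $\cS_0\equiv\infty$]
Let $p\le a<b$. For $r\le1$ put $y=\log(1/r)$ and $w=\exp(\sqrt y\,\sin\sqrt y)$, and let
\[
V=\big(r^{N-1}w^p\big)^{-p'},\qquad K=\frac{V\,w^p}{(1+y)\,\phi(w)} .
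\]
For $r\ge1$ let $V=1$ and $K=e^{1-r}$. Since $\log w$ is Lipschitz in $y$, the functions $w,V,K$ vary by bounded factors on dyadic intervals in $(0,1]$. Also $r^pV\to\infty$ as $r\to0$. So near $0$ we have $\ell\approx V^{-1/p}$, $\rho\approx K/V$ and, for $W_r$, $\omega\approx w$. Hence $A\approx1/(1+y)\to0$ as $r\to0$. Clearly $A\to0$ as $r\to\infty$, so $W_r\to L^a_K+L^b_K$ is compact.

On the other hand, testing with the atom attached to $(r,\omega(r))$ for small $r$ gives
\[
\cS_0(q,R)\gtrsim\rho\,\omega^{q-p}\approx\frac{\max\{w^{q-a},w^{q-b}\}}{1+y}.
\]
The right side is unbounded as $r\to0$, because $q>a$ or $q<b$. Thus $\cS_0(q,R)=\infty$ for every $q\ge1$ and $R>0$, and the main theorem of \cite{BGR} does not apply with any choice of exponents.
\end{exa}

\end{document}
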